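# LIMIT LAWS FOR THE COSTS OF TWO SET UNION ALGORITHMS IN THE RANDOM GRAPH MODEL

Claude

*Autonomous unpublished manuscript*

Quick-find and its weighted variant are the simplest algorithms for maintaining the components of a growing graph. When the edges of the complete graph on $n$ vertices arrive in random order, the leading terms of their expected costs are known from the work of Bollobás and Simon. We obtain the variance asymptotics and the limiting distributions of both costs. The weighted cost has fluctuations of order $n^{2/3}$, and its limit is a non-Gaussian functional of the standard multiplicative coalescent. Its mean has a strictly negative second term of order $n^{2/3}$, expressed through the Brownian excursion area. The unweighted cost is asymptotically Gaussian with variance $11n^{3}/144$. The main tool for the weighted cost is a factorial moment inequality for the number of minimal subtrees above a given size in the tree of mergers.

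**1. Introduction.** A *set union algorithm* maintains a partition of $n$ elements whose classes are merged two at a time. The standard application is Kruskal's algorithm, where the classes are the components of a graph receiving its edges one by one. In the most direct implementation, each element carries the label of its class, and a *merger* relabels one of the two classes involved. *Quick-find* chooses this class by a fair coin toss. *Weighted quick-find* chooses the smaller class. The *cost* is the total number of relabelings. The weighted cost is also the total path length of the tree built by union by size without path compression.

Yao [17] proposed two probabilistic models for the sequence of mergers. The *spanning tree model* inserts the edges of a uniform random tree in random order, and the *random graph model* inserts those of the complete graph. The first model is well understood. Knuth and Schönhage [10] found the asymptotic means of both costs. Chassaing and Marchand [5] obtained the limit law of the unweighted cost, and Kuba and Panholzer [11] obtained that of the weighted cost.

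Less is known in the random graph model, where the two classes joined by the last merger do not evolve as independent smaller copies of the process. Knuth and Schönhage [10] proved that the expected weighted cost is linear. Bollobás and Simon [3] showed that it equals $cn+o(n/\log n)$ with $c=2.0847\ldots$, and that the expected unweighted cost is $n^2/8+O(n\log^2 n)$. Chassaing and Marchand [5] raised the problem of extending their distributional analysis to other merging rates, the random graph model in particular. To our knowledge, neither the order of the variance nor a limit law has been established for either cost in this model.

This article solves the problem for both algorithms. The fluctuations of the weighted cost come from the critical window of the random graph, whose scaling limit was found by Aldous [1]. We write this cost as a sum of subtree counts, one for each size threshold, and control the counts uniformly in the threshold. The excursion area enters as it does in Spencer [15] and in Janson and Spencer [9]. A related contribution of the critical window to the expected length of the minimum spanning tree was found in [6]. For the unweighted cost, we use an encoding of the components by exponential variables [12, 13] and derive a martingale decomposition from a concave majorant.

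Section 2 states the results and Section 3 describes the encoding. The weighted cost is treated in Section 4 and the unweighted cost in Section 5.

**2. The two costs.** Give the edges of the complete graph on $n$ vertices independent exponential arrival times with mean $n$. Exactly $n-1$ edges join two distinct components when they arrive. Let $L_i$ and $R_i$ be the sizes of the components joined by merger $i$. The numbering of the mergers and the order of the two sizes play no role for now. The weighted and unweighted costs are

$$W_n=\sum_{i=1}^{n-1}\min(L_i,R_i),\qquad Q_n=\sum_{i=1}^{n-1}\frac{L_i+R_i+\epsilon_i(L_i-R_i)}{2},$$

where the $\epsilon_i$ are independent fair signs, independent of the graph.

For integers $k,l\ge1$ and $j\ge2$, put

$$\nu(k,l)=\frac{k^{k-1}\,l^{l-1}\,(k+l-2)!}{2\,k!\,l!\,(k+l)^{k+l-1}},\qquad D_j=\{(k,l):k,l<j\le k+l\}.$$

Define

$$b_1=1,\qquad b_j=\sum_{D_j}\nu(k,l),\qquad c=\sum_{j\ge1}b_j,\qquad \beta=\frac4{3\sqrt\pi}.$$

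Let $X_n(\lambda)$ be the decreasing sequence of component sizes at time $\max(0,1+\lambda n^{-1/3})$, divided by $n^{2/3}$. We call these rescaled sizes *masses*. Broutin and Marckert ([4], Theorem 2), extending Aldous [1], proved that

$$X_n\xrightarrow{d}X\quad\text{in the Skorokhod space }\mathbb D(\mathbb R,\ell^2_\downarrow).\tag{1}$$

Their time parameter differs from ours by a deterministic change which tends to the identity locally uniformly. The limit $X$ is the *standard multiplicative coalescent*. The entries of $X(\lambda)$ are the lengths of the excursions above the running minimum of a Brownian motion with drift $\lambda-s$ at time $s$. For $x>0$, let $M(x)$ be the number of times at which two masses of $X$, both at least $x$, merge.

THEOREM 1. *The integral*

$$W=\int_0^\infty\bigl(M(x)-\beta x^{-3/2}\bigr)\,dx$$

*is almost surely absolutely convergent, and $W$ is square integrable. As $n\to\infty$,*

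$$\frac{W_n-cn}{n^{2/3}}\xrightarrow{d}W,$$

*with convergence of the first two moments.*

REMARK 1. In particular, $c$ is the constant of Bollobás and Simon.

Let $\omega$ be the area under a standard Brownian excursion, and let $\Psi(s)=\mathbb E[e^{s\omega}]$. Put

$$\nu_0(u,v)=\frac{1}{\sqrt{8\pi}\,(uv)^{3/2}(u+v)^{1/2}},\qquad D(x)=\{(u,v):0<u,v<x<u+v\},$$

and

$$\mu(x)=\iint_{D(x)}\nu_0(u,v)\,\Psi(u^{3/2})\,\Psi(v^{3/2})\,e^{-(u+v)^3/24}\,du\,dv.$$

THEOREM 2. *As $n\to\infty$,*

$$\mathbb E[W_n]=cn+\kappa n^{2/3}+o(n^{2/3}),\qquad \operatorname{Var}[W_n]\sim\sigma^2n^{4/3},$$

*where*

$$\kappa=\int_0^\infty\bigl(\mu(x)-1-\beta x^{-3/2}\bigr)\,dx<0,\qquad \sigma^2=\operatorname{Var}[W]>0.$$

*Moreover, there is $a>0$ such that $\mathbb P(W>y)\le\exp(-ay^3/\log^3y)$ for all large $y$. Consequently, $W$ is not Gaussian.*

REMARK 2. We have no closed form for $\sigma^2$, and we do not claim that the tail bound is sharp.

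The mergers form a binary tree with $n$ leaves, the single-linkage dendrogram of the edge weights. Its Sackin and Colless indices are

$$\mathcal S_n=\sum_i(L_i+R_i),\qquad \mathcal C_n=\sum_i|L_i-R_i|.$$

The analysis of $Q_n$ also gives their limit laws.

THEOREM 3. *As $n\to\infty$,*

$$\frac{Q_n-n^2/8}{n^{3/2}}\xrightarrow{d}\mathcal N\Bigl(0,\frac{11}{144}\Bigr).$$

*The variables $(\mathcal S_n-n^2/4)/n^{3/2}$ and $(\mathcal C_n-n^2/4)/n^{3/2}$ converge jointly in distribution to the same $\mathcal N(0,1/9)$ variable. The first two moments converge in all three cases.*

Below, $C$ denotes a constant which may change from line to line, $\|\cdot\|_p$ is the $L^p$ norm, and $(y)_r=y(y-1)\cdots(y-r+1)$.

**3. Random graphs and exponential variables.** In this section the graph has $k$ vertices, and the arrival times still have mean $n$.

*Encoding the components.* Attach independent exponential variables $x_1,\dots,x_k$ of mean $n$ to the vertices. List the vertices in increasing order of these variables, in positions $0,\dots,k-1$. Let $0=Z_0<\dots<Z_{k-1}$ be the ordered values minus the smallest one, and put

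$$T_i=\min_{0\le m<i}\frac{Z_i-Z_m}{i-m},\qquad 1\le i\le k-1.$$

Almost surely the $T_i$ are distinct, and each minimum is attained at a single index $m_i$. At time $t$, cut the list before every position $i$ with $T_i>t$. This gives a partition into blocks, two of which merge at each time $T_i$.

The next lemma is a form of the representations of Limic [12] and of Martin and Ráth [13]. We include a direct proof.

LEMMA 1. (i) *The partition into blocks has the same law, as a process, as the partition into components.*

(ii) *At time $T_i$, the left merging block has size $i-m_i$.*

(iii) *Given the partition process, the left–right orders at the mergers are independent. Each of the two blocks is on the left with probability proportional to its size.*

PROOF. Position $i$ starts a block at time $t$ exactly when $Z_i-ti$ exceeds all earlier values of $Z_m-tm$. Just before $T_i$, the block to the left of $i$ therefore starts at $m_i$. This proves (ii). It also gives the following rule: if a left block of size $L$ and a right block of size $R$ merge at time $\tau$, then the variables of their first vertices differ by $L\tau$.

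An *ordered history* is a sequence of $k-1$ binary mergers of the labeled vertices, with increasing times and a left–right order at each merger. By the rule, the ordered history and $y=\min_vx_v$ determine $(x_v)$.

Conversely, define $(x_v)$ by the rule from any ordered history and any $y>0$. We check by induction on $k$ that it produces this history. Let the last merger have time $\tau$ and left size $L$. By induction, $Z_m\le m\tau$ for $m<L$, whereas $Z_L=L\tau$. Hence position $L$ starts a block exactly for $t<\tau$. For these $t$, the cuts on the two sides of $L$ are those which the two blocks produce separately. This completes the induction.

For a fixed sequence of ordered mergers, the map from $y$ and the merger times to $(x_v)$ is linear with Jacobian $\prod L$. Also, $\sum_vx_v=ky+\sum LR\tau$. After integration over $y$, the ordered history has density

$$\frac{1}{k\,n^{k-1}}\Bigl(\prod L\Bigr)\exp\Bigl(-\frac1n\sum LR\tau\Bigr).$$

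This proves (iii). Summing over the orders replaces $\prod L$ by $\prod(L+R)=k\prod LR$. The result is $\prod(LR/n)\exp(-\sum LR\tau/n)$, the density of the history when any two blocks of sizes $L,R$ merge at rate $LR/n$. This proves (i). □

*The probability of connectedness.* Let $\mathcal P_k$ be the set of $x\in[0,k]^{k-1}$ whose order statistics satisfy $x_{(i)}\le i$ for all $i$. For a uniform point $x$ of $\mathcal P_k$, put

$$A_k=\binom k2-\sum_ix_i,$$

with $A_1=0$. Thus $0\le A_k\le k^2/2$. The following is a continuous version of the connection between connected graphs and excursion areas in [15].

LEMMA 2. *The probability that the graph on $k$ vertices is connected at time $t$ is*

$$P_k(t)=k^{k-2}(t/n)^{k-1}e^{-t\binom k2/n}\,\mathbb E[e^{tA_k/n}].\tag{2}$$

*Moreover, $A_k/k^{3/2}\xrightarrow{d}\omega$, and*

$$\mathbb E[\exp(sA_k/k^{3/2})]\le\exp(6s+s^2/2),\qquad s\ge0.\tag{3}$$

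PROOF. Place $k-1$ independent uniform points on a circle of length $k$. By the cycle lemma for parking functions, applied to their ceilings, exactly one of the $k$ integer rotations carries them into $\mathcal P_k$. Hence $\mathcal P_k$ has volume $k^{k-2}$, and the rotated configuration is uniform on $\mathcal P_k$.

By Lemma 1, $P_k(t)=\mathbb P(Z_i\le ti\text{ for all }i)$. The $Z_i$, $i\ge1$, are the order statistics of $k-1$ independent exponential variables of mean $n$. Integrating their density over $t\mathcal P_k$ gives (2).

Let $\varphi(u)$ be the number of unrotated points in $[0,u]$, minus $(k-1)u/k$. If the rotation moves $u_0$ to the origin, then

$$A_k=\int_0^k\bigl(\varphi(u)-\varphi(u_0)\bigr)\,du,\qquad 0\le\varphi(u_0)-\inf\varphi\le1.$$

By Donsker's theorem, $A_k/k^{3/2}$ converges in distribution to $\int_0^1(b-\min b)$, where $b$ is a Brownian bridge. This variable has the law of $\omega$ by Vervaat's theorem [16].

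Finally, $A_k\le2k\sup|\varphi|$. The Dvoretzky–Kiefer–Wolfowitz inequality [14] gives $\mathbb P(A_k>yk^{3/2})\le2e^{-y^2/2}$, and (3) follows by integration. □

**4. The weighted cost.** Put $N=n^{2/3}$. Let $M_j$ be the number of mergers with $\min(L,R)\ge j$, so that

$$W_n=\sum_{j\ge1}M_j.\tag{4}$$

For $2\le j\le n$, a *birth at level $j$* is a merger with $(L,R)\in D_j$. Let $B_j$ be the number of these births, and put $B_1=n$. The number of components of size at least $j$ increases by one at each birth, decreases by one at each merger counted by $M_j$, and ends at one. Therefore

$$M_j=B_j-1,\qquad 1\le j\le n.\tag{5}$$

Distinct births at the same level create disjoint sets of vertices. This makes their factorial moments accessible.

LEMMA 3. *Put $\psi_k=\mathbb E[e^{A_k/n}]$ and $\eta_j=j/n+j^4/n^3$. For each fixed $r\ge1$, there is $\varepsilon_r>0$ such that, uniformly for $2\le j\le\varepsilon_rn$,*

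$$\mathbb E[B_j]=e^{O(\eta_j)}\sum_{D_j}n\,\nu(k,l)\,\psi_k\psi_l\,e^{-(k+l)^3/(24n^2)},\tag{6}$$

$$\mathbb E[(B_j)_r]\le\mathbb E[B_j]^r\exp\Bigl(-\frac{(r^3-r)j^3}{24n^2}+O(\eta_j)\Bigr).\tag{7}$$

PROOF. *Step* 1. *The joint intensity of births.* Take $(k_a,l_a)\in D_j$ for $a=1,\dots,r$. Put $z_a=k_a+l_a$ and $K=\sum_az_a\le2rj$.

Two given sets of sizes $k_a,l_a$ merge at time $t_a$ exactly when three conditions hold. Each set is connected by its own edges at that time, the first edge between them arrives at that time, and no edge leaving their union has arrived earlier. For disjoint unions, the edges between unions $a$ and $b$ must thus be absent until $t_a+t_b-\min(t_a,t_b)$.

It follows that $\mathbb E[(B_j)_r]$ is the sum over the sizes, and the integral over the times, of

$$(n)_K\prod_a\Bigl[\frac{k_al_a\,P_{k_a}(t_a)P_{l_a}(t_a)}{2n\,k_a!\,l_a!}\,e^{-t_a(k_al_a+z_a(n-z_a))/n}\Bigr]\prod_{a<b}e^{z_az_b\min(t_a,t_b)/n}.$$

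The factors $1/2$ account for the two orders of each pair of sets.

Let $\gamma_z(t)=z^{z-1}t^{z-2}e^{-zt}/(z-2)!$ be the gamma density with shape $z-1$ and rate $z$. Let $\widetilde A_a$ be the sum of independent copies of $A_{k_a}$ and $A_{l_a}$. By (2), the bracket above equals

$$n^{1-z_a}\,\nu(k_a,l_a)\,\gamma_{z_a}(t_a)\,\mathbb E\Bigl[\exp\Bigl(\frac{t_a}n\Bigl(\frac{z_a(z_a+1)}2+\widetilde A_a\Bigr)\Bigr)\Bigr].\tag{8}$$

We now bound $\min(t_a,t_b)$ by $(t_a+t_b)/2$. The time integrals then factor, and we obtain

$$\mathbb E[(B_j)_r]\le\sum\frac{(n)_K}{n^K}\prod_an\,\nu(k_a,l_a)\,\mathbb E\bigl[(1-w_a)^{-(z_a-1)}\bigr],\qquad w_a=\frac{K+1}{2n}+\frac{\widetilde A_a}{nz_a}.\tag{9}$$

Equality holds when $r=1$. For $\varepsilon_r$ small, we have $w_a\le2K/n\le1/2$.

*Step* 2. *Expansion.* Expanding $-\log(1-w_a)$ to second order gives

$$-(z_a-1)\log(1-w_a)=\frac{z_aK}{2n}+\frac{z_aK^2}{8n^2}+(1+\theta_a)\frac{\widetilde A_a}n+O(\eta_j),$$

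where $0\le\theta_a\le CK/n$ and the error bound is deterministic.

The function $\chi(s)=\log\mathbb E[e^{s\widetilde A_a/n}]$ is convex and nonnegative for $s\ge0$. By (3), $\chi(2)\le C(1+K^3/n^2)$. For $\varepsilon_r$ small, this yields

$$0\le\chi(1+CK/n)-\chi(1)\le(CK/n)\,\chi(2)=O(\eta_j).$$

Consequently,

$$\mathbb E\bigl[(1-w_a)^{-(z_a-1)}\bigr]=\psi_{k_a}\psi_{l_a}\exp\Bigl(\frac{z_aK}{2n}+\frac{z_aK^2}{8n^2}+O(\eta_j)\Bigr).$$

We also have

$$\log\frac{(n)_K}{n^K}=-\frac{K^2}{2n}-\frac{K^3}{6n^2}+O(\eta_j).$$

The summand in (9) is therefore

$$e^{-K^3/(24n^2)+O(\eta_j)}\prod_an\,\nu(k_a,l_a)\,\psi_{k_a}\psi_{l_a}.$$

For $r=1$ this proves (6). The quantity $K^3-\sum_az_a^3$ is nondecreasing in each $z_a$, so it is at least $(r^3-r)j^3$. Comparison with the $r$th power of (6) proves (7). □

LEMMA 4. *We have $b_j\sim\beta j^{-3/2}$. For each $x>0$, $\mathbb E[B_{\lceil xN\rceil}]\to\mu(x)$.*

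PROOF. By Stirling's formula, $\nu(k,l)\le C\nu_0(k,l)$, and $\nu(k,l)\sim\nu_0(k,l)$ as $k,l\to\infty$. For a given $k$, there are at most $k$ values of $l$ with $(k,l)\in D_j$. Thus the terms with $\min(k,l)\le\delta j$ contribute at most $C\sqrt\delta\,j^{-3/2}$ to $b_j$. The other terms form a Riemann sum. Substituting $u=zs$, $v=z(1-s)$ and integrating over $z$, we find

$$\iint_{D(x)}\nu_0=\frac{4x^{-3/2}}{3\sqrt{8\pi}}\int_0^{1/2}\bigl((s(1-s))^{-3/2}-s^{-3/2}\bigr)\,ds=\beta x^{-3/2},\tag{10}$$

since the last integral equals $2\sqrt2$. This proves the first claim.

By Lemma 2, $\psi_k$ is bounded for $k=O(N)$, and $\psi_k\to\Psi(u^{3/2})$ when $k/N\to u>0$. The same argument applied to (6) proves the second claim. □

LEMMA 5. *For all large $n$,*

$$\|M_j-nb_j\|_2\le C(N/j)^{3/4},\qquad 1\le j\le2N,\tag{11}$$

$$\|M_j\|_2\le C\exp\bigl(-j^3/(Cn^2)\bigr),\qquad j\ge N.\tag{12}$$

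PROOF. The case $j=1$ is immediate. For $2\le j\le2N$, we have $\eta_j=O(j/n)$, and (3) gives $\psi_k=1+O(j^{3/2}/n)$ for $k<j$. Hence (6) yields

$$\mathbb E[B_j]=nb_j\bigl(1+O(j^{3/2}/n)\bigr)=nb_j+O(1).$$

By (7) with $r=2$,

$$\operatorname{Var}[B_j]\le\mathbb E[B_j]+C(j/n)\,\mathbb E[B_j]^2\le Cnj^{-3/2}.$$

Together with (5), this proves (11).

For $N\le j\le\varepsilon n$, we have $\eta_j\le(n^{-1/3}+\varepsilon)j^3/n^2$. Fix $\varepsilon$ small and put $q=\exp(-j^3/(5n^2))\le e^{-1/5}$. For large $n$, (7) gives

$$\mathbb E[B_j]^2-\mathbb E[B_j]\le\mathbb E[(B_j)_2]\le q\,\mathbb E[B_j]^2.$$

It follows that $\mathbb E[B_j]\le1/(1-q)$, and then that

$$\mathbb E[M_j^2]\le\mathbb E[(B_j)_2]\le\frac q{(1-q)^2}.$$

For $\varepsilon n<j\le n$, use $M_j\le M_{\lfloor\varepsilon n\rfloor}$. For $j>n$, we have $M_j=0$. □

PROOF OF THEOREM 1. By Skorokhod's representation theorem, we may assume that (1) holds almost surely. Put $M^{(n)}(x)=M_{\lceil xN\rceil}$. Let $M^{(n)}(x,\Lambda)$ and $M(x,\Lambda)$ count only the mergers with $|\lambda|\le\Lambda$.

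*Step* 1. *Convergence in a bounded window.* Let $s_p$ denote the sum of the $p$th powers of the masses. Both $s_2$ and $s_3$ are Lipschitz on bounded subsets of $\ell^2_\downarrow$. A merger of masses $u,v>0$ increases them by $2uv$ and $3uv(u+v)$. These two increments determine $\{u,v\}$ continuously.

For almost every $x$ and $\Lambda$, almost surely $X$ has no jump at $\pm\Lambda$ and no merger whose smaller mass equals $x$. After suitable time changes, $X_n$ then converges uniformly to $X$ on $[-\Lambda,\Lambda]$, and so do the jumps of $s_2$ and $s_3$. Only finitely many jumps of $s_2(X)$ in this interval exceed $x^2$, while each counted merger increases $s_2$ by at least $2x^2$. Hence

$$M^{(n)}(x,\Lambda)\to M(x,\Lambda)\quad\text{almost surely}.$$

By Fatou's lemma and Lemma 4, $M(x)$ is almost surely finite.

*Step* 2. *Removing the window.* Fix $x$ and let $j=\lceil xN\rceil$. By (8), the intensity of birth times at level $j$ is a mixture of gamma densities with shape $z-1$ and rate $z(1-w)$, where $j\le z<2j$ and $0\le w\le2z/n$. Under each of these densities, $(t-1)^2$ has mean $O(n^{-2/3})$. The total intensity is bounded. Thus the probability of a birth with $|\lambda|>\Lambda$ is at most $C_x/\Lambda^2$.

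At $\lambda=\Lambda$, there are at most $B_j$ components of size at least $j$. A given pair of them is still separate at $\lambda=2\Lambda$ with conditional probability at most $e^{-x^2\Lambda}$. Suppose that all births occur in $[-\Lambda,\Lambda]$ and that all these pairs have joined by $2\Lambda$. Then every merger counted by $M_j$ occurs in $[-\Lambda,2\Lambda]$. Therefore

$$\mathbb P\bigl(M^{(n)}(x)\ne M^{(n)}(x,2\Lambda)\bigr)\le C_x\Lambda^{-2}+\mathbb E[(B_j)_2]\,e^{-x^2\Lambda}.$$

By (7) and Lemma 4, the first three moments of $B_j$ are bounded in $n$. Together with Step 1, this shows that, for almost every $x$,

$$M^{(n)}(x)\to M(x)\quad\text{in probability and in }L^2.\tag{13}$$

*Step* 3. *Summing over the levels.* By (4),

$$\frac{W_n-cn}N=\int_0^\infty\bigl(M^{(n)}(x)-nb_{\lceil xN\rceil}\bigr)\,dx.$$

For almost every $x$, the integrand converges in $L^2$ to $M(x)-\beta x^{-3/2}$. By Lemmas 4 and 5, its $L^2$ norm is at most $C\min(x^{-3/4},x^{-3/2})$. This bound is integrable and passes to the limit. Hence the integral defining $W$ converges absolutely almost surely, and $W\in L^2$. Minkowski's inequality and dominated convergence give $(W_n-cn)/N\to W$ in $L^2$. □

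PROOF OF THEOREM 2. Put $B(x)=M(x)+1$. By (7), (13), Lemma 4 and Fatou's lemma, for almost every $x$ and all $r\ge1$,

$$\mathbb E[B(x)]=\mu(x),\qquad \mathbb E[(B(x))_r]\le\mu(x)^r\,e^{-(r^3-r)x^3/24}.\tag{14}$$

Lemma 5 also gives $1\le\mu(x)\le C(1+x^{-3/2})$. By Fubini's theorem, $\mathbb E[W]=\kappa$. In view of Theorem 1, it remains to prove that $\kappa<0$, that $\sigma^2>0$, and the tail bound.

*Step* 1. *The sign of $\kappa$.* A Brownian excursion is the norm of a three-dimensional Brownian bridge, and $\mathbb E[\omega]=\sqrt{\pi/8}$; see [8]. If $h:[0,1]\to\mathbb R^3$ is absolutely continuous and vanishes at both ends, then

$$\int_0^1|h|\,dt=\int_0^1(\tfrac12-t)\,|h|'\,dt\le\frac{\|h'\|_{L^2[0,1]}}{\sqrt{12}}.$$

Thus $\omega$ is a Lipschitz function of the bridge for the Cameron–Martin norm, with constant $1/\sqrt{12}$. Gaussian concentration gives

$$\Psi(s)\le\exp\bigl(s\sqrt{\pi/8}+s^2/24\bigr).$$

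Let $x\le1$ and $(u,v)\in D(x)$. Put $y=\sqrt{\pi/8}\,(u^{3/2}+v^{3/2})$, so that $y\le\sqrt{\pi/2}$. On this range, $e^y-1\le2y$. Since $u^3+v^3\le(u+v)^3$, equation (10) gives

$$\mu(x)-\beta x^{-3/2}\le\iint_{D(x)}2y\,\nu_0=\frac12\iint_{D(x)}\frac{du\,dv}{v^{3/2}(u+v)^{1/2}}\le\frac1{2\sqrt x}\int_0^x\frac{dv}{\sqrt v}=1.$$

The integrand defining $\kappa$ is therefore nonpositive on $(0,1]$.

Next, (14) with $r=2$ implies $\mu^2-\mu\le\mu^2e^{-x^3/4}$. For almost every $x\ge1$, it follows that

$$\mu(x)-1\le\frac1{e^{x^3/4}-1}\le\frac4{x^3(1+x^2/8)}.$$

The last function has integral $2-\frac14\log9$ over $[1,\infty)$. Hence

$$\kappa\le2-\tfrac14\log9-\frac8{3\sqrt\pi}<-0.05.$$

*Step* 2. *Positivity of the variance.* We show that exchanging the order of two mergers changes the cost by an amount of order $N$.

Fix $\lambda_0$ at which $X$ is almost surely continuous. The sequence $X(\lambda_0)$ has infinitely many positive entries and tends to zero. We can therefore choose an index $i\ge2$ and constants $\delta,p>0$ with the following property. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the components of ranks $1,i,i+1$ at $\lambda_0$, with masses $u_1,u_2,u_3$. For large $n$, the event

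$$u_2+4\delta<u_1<1/\delta,\qquad u_3>4\delta\tag{15}$$

has probability at least $2p$. By right continuity and (1), there is $h>0$ such that, for large $n$,

$$\mathbb P\bigl(s_2(X_n(\lambda_0+h))-s_2(X_n(\lambda_0))\ge\delta^2\bigr)\le p.\tag{16}$$

The *reduced graph* is obtained by deleting all edges between $\Gamma_1$ and $\Gamma_2$ and all edges between $\Gamma_2$ and $\Gamma_3$. Let $\mathcal G$ be generated by the history up to $\lambda_0$ and the arrival times in the reduced graph. Let $F\in\mathcal G$ be the event that (15) holds and that, in the reduced graph, each $\Gamma_a$ gains mass less than $\delta$ by time $\lambda_0+h$. Under (15), a gain of at least $\delta$ would increase $s_2(X_n)$ by more than $\delta^2$. So (16) gives $\mathbb P(F)\ge p$.

Let $\tau$ and $\tau'$ be the waiting times after $\lambda_0$, in the $\lambda$ scale, for the first edge between $\Gamma_1,\Gamma_2$ and between $\Gamma_2,\Gamma_3$. Given $\mathcal G$, they are independent exponential variables with rates $u_1u_2$ and $u_2u_3$. On $F$, each of the events $\{\tau<\tau'<h\}$ and $\{\tau'<\tau<h\}$ has conditional probability at least some $q>0$ independent of $n$.

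Assume that $F$ holds and that $\tau,\tau'<h$. Every other merger in $[\lambda_0,\lambda_0+h]$ either avoids the three distinguished components or attaches a component of mass less than $\delta$ to one of them. Its cost does not depend on $\tau,\tau'$. Neither does the partition at $\lambda_0+h$. Thus $W_n/N$ is a $\mathcal G$-measurable quantity plus the rescaled cost of the two distinguished mergers.

If $\tau<\tau'$, this last cost is at most $u_2+u_3+2\delta$. If $\tau'<\tau$, it is at least

$$u_3+\min(u_1,u_2+u_3)\ge u_2+u_3+4\delta.$$

Hence $\operatorname{Var}[W_n/N\mid\mathcal G]\ge q\delta^2$ on $F$, and $\sigma^2\ge pq\delta^2>0$.

*Step* 3. *The upper tail.* Now let $p\ge2$. Since $\mu\ge1$,

$$W-\kappa\le\int_0^{p^{-2/3}}(B(x)-\mu(x))_+\,dx+\int_{p^{-2/3}}^\infty M(x)\,dx.\tag{17}$$

We bound the $L^p$ norms of the integrands in three ranges, with constants independent of $p$.

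By (14), $\mathbb E[e^{sB(x)}]\le\exp(\mu(x)(e^s-1))$ for $s\ge0$. So $B(x)$ satisfies the Chernoff upper bound for a Poisson variable of mean $\mu(x)$. For $x\le p^{-2/3}$, this yields

$$\|(B(x)-\mu(x))_+\|_p\le C\bigl(\sqrt{p\mu(x)}+p\bigr)\le C\sqrt p\,x^{-3/4}.$$

Equation (14) also gives

$$\mathbb P(B(x)\ge r)\le\frac{\mu(x)^r}{r!}\,e^{-r^3x^3/32},\qquad r\ge2.\tag{18}$$

The first factor is at most one for $r\ge e\mu(x)$. For $p^{-2/3}\le x\le p^{1/3}$, we deduce that

$$\|M(x)\|_p\le C\bigl(\mu(x)+p^{1/3}/x\bigr)\le Cp^{1/3}/x.$$

For $x\ge p^{1/3}$, the mean $\mu(x)$ is bounded and $r^pe^{-r^3x^3/64}\le C^p$. Multiplying (18) by $r^p$ and summing gives

$$\|M(x)\|_p\le Ce^{-x^3/(8p)}.$$

Inserting the three bounds in (17), we obtain $\|W_+\|_p\le Cp^{1/3}\log p$. Markov's inequality, with $p$ a small constant times $y^3/\log^3y$, gives the stated tail bound. No Gaussian variable of positive variance satisfies it. □

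**5. The unweighted cost.** We use the encoding of Lemma 1 with $k=n$. From now on, $L_i=i-m_i$ and $R_i$ are the left and right sizes at time $T_i$. By the lack of memory of the exponential law,

$$Z_i-Z_{i-1}=a_i\zeta_i,\qquad a_i=\frac n{n-i},$$

where $\zeta_1,\dots,\zeta_{n-1}$ are independent standard exponential variables. Let $\mathcal F_i=\sigma(\zeta_1,\dots,\zeta_i)$.

The first lemma reduces both tree indices to $\sum_iL_i$. The passage from the Colless index to the Sackin index, by discarding the sum of the smaller sizes, follows Blum, François and Janson [2].

LEMMA 6. *Both $\|\mathcal S_n-\mathcal C_n\|_2$ and $\|\sum_iR_i\|_2$ are $O(n\log n)$.*

PROOF. We have $\mathcal S_n-\mathcal C_n=2W_n$. Also, $W_n\le n\log_2n$, because the class of an element at least doubles whenever the weighted rule relabels it.

Condition on the partition process and consider a merger of sizes $k,l$. By Lemma 1(iii), its right size has mean $2kl/(k+l)\le2\min(k,l)$ and second moment $kl$. The right sizes are conditionally independent, and the products $kl$ sum to $\binom n2$ over all mergers. Thus $\sum_iR_i$ has conditional mean at most $2W_n$ and conditional variance at most $\binom n2$. □

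Let $H_i$ be the sum of the values at $0,\dots,i$ of the least concave majorant of $Z_0,\dots,Z_i$. The last face of this majorant lies over $[m_i,i]$. Put

$$G_i=H_i-\frac{(i+1)Z_i}2\ge0.$$

This is the area between the majorant and its chord.

LEMMA 7. *We have*

$$\sum_i\|G_i\|_2=o(n^{5/2}),\qquad \sum_i\mathbb E[L_i(i-L_i)]=O(n^{5/2}).$$

PROOF. Put $\widetilde Z_m=Z_m-\mathbb E[Z_m]$ and $U_i=\max_{m\le i}|\widetilde Z_m|$. Doob's inequality gives

$$\|U_i\|_4\le C\Bigl(\sum_{l\le i}a_l^2\Bigr)^{1/2}\le\frac{Cn}{\sqrt{n-i}}.\tag{19}$$

Since $a_{l+1}-a_l\ge1/n$, the sequence $\mathbb E[Z_m]-m^2/(2n)$ is convex. Therefore, for $0\le m\le i$,

$$Z_m-\frac miZ_i\le\widetilde Z_m-\frac mi\widetilde Z_i-\frac{m(i-m)}{2n}.\tag{20}$$

Whenever the left side is nonnegative, $m(i-m)\le4nU_i$. This applies to $m=m_i$, and the second claim follows from (19).

Let $Y_i\ge0$ be the maximum over $m$ of the left side of (20). Then $G_i\le nY_i$ and $Y_i\le2U_i$. Fix $\theta\in(0,1)$ and take $i=\lfloor\theta n\rfloor$. The maximizing $m$ satisfies $\min(m,i-m)=O_{\mathbb P}(\sqrt n)$. By the invariance principle, $n^{-1/2}\widetilde Z_{\lfloor sn\rfloor}$ converges on $[0,\theta]$ to a continuous process. Since $\widetilde Z_m-(m/i)\widetilde Z_i$ vanishes at both endpoints, (20) gives $Y_i/\sqrt n\to0$ in probability.

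By (19), this convergence also holds in $L^2$, and $\|Y_i\|_2/\sqrt n\le C(1-\theta)^{-1/2}$. Dominated convergence in $\theta$ gives $\sum_i\|Y_i\|_2=o(n^{3/2})$, which proves the first claim. □

PROOF OF THEOREM 3. *Step* 1. *A martingale decomposition.* Given $\mathcal F_{i-1}$, regard $g_i=L_i+1\le n$ as a function of $\zeta_i$, and put

$$f_i=\int_0^{\zeta_i}g_i(s)\,ds.$$

A standard exponential variable satisfies $\mathbb E[h(\zeta)]=\mathbb E[h'(\zeta)]$ whenever $h$ is absolutely continuous, $h(0)=0$, and $h'$ grows at most polynomially. Applying this to $f_i$, $f_i^2$ and $(\zeta_i-1)f_i$, we obtain

$$\begin{aligned}\mathbb E[g_i-f_i\mid\mathcal F_{i-1}]&=0,\\ \mathbb E[(g_i-f_i)^2\mid\mathcal F_{i-1}]&=\mathbb E[g_i^2\mid\mathcal F_{i-1}],\\ \mathbb E[(g_i-f_i)(\zeta_i-1)\mid\mathcal F_{i-1}]&=-\mathbb E[g_i\mid\mathcal F_{i-1}].\end{aligned}\tag{21}$$

As a function of $Z_i$, the sum $H_i$ is continuous and piecewise linear, with derivative $(L_i+1)/2$. At $Z_i=Z_{i-1}$, it equals $H_{i-1}+Z_{i-1}$. Hence $a_if_i=2(H_i-H_{i-1}-Z_{i-1})$, that is,

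$$f_i=(i+1)\zeta_i-\Bigl(1-\frac in\Bigr)Z_{i-1}+2\Bigl(1-\frac in\Bigr)(G_i-G_{i-1}).\tag{22}$$

The coefficient of $\zeta_l$ in $\sum_i(1-i/n)Z_{i-1}$ is $(n-l-1)/2$. Put

$$d_i=\frac{3(i+1)-n}2,\qquad \xi_i=g_i-f_i+d_i(\zeta_i-1).$$

Summing (22), with summation by parts in the last term, gives the exact identity

$$\sum_ig_i=\sum_id_i+\sum_i\xi_i+\frac2n\sum_iG_i.\tag{23}$$

Here $\sum_id_i=n^2/4+O(n)$, and the last term is $o(n^{3/2})$ in $L^2$ by Lemma 7. The $\xi_i$ are martingale differences with $|\xi_i|\le Cn(1+\zeta_i)$.

*Step* 2. *The conditional variances.* We claim that, in $L^1$,

$$\frac1{n^2}\sum_ig_i\to\frac14,\qquad \frac1{n^3}\sum_ii\,g_i\to\frac7{36},\qquad \frac1{n^3}\sum_ig_i^2\to\frac7{36}.\tag{24}$$

The first limit follows from (23).

For the second, (21) shows that $\sum_ii(g_i-f_i)$ is $O(n^{5/2})$ in $L^2$. Multiply (22) by $i$ and sum. After summation by parts, the terms involving $G_i$ are bounded by $2\sum_iG_i$, which is negligible. The remaining terms form a linear combination of the $\zeta_l$ with coefficients $O(n^2)$. This combination has standard deviation $O(n^{5/2})$, and its mean divided by $n^3$ tends to

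$$\int_0^1\bigl(\theta^2+\theta(1-\theta)\log(1-\theta)\bigr)\,d\theta=\frac13-\frac5{36}=\frac7{36}.$$

The third limit follows from the second and Lemma 7, since $g_i^2=ig_i-L_i(i-L_i)+O(n)$.

By (21),

$$\sum_i\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]=\sum_i\mathbb E[g_i^2-2d_ig_i\mid\mathcal F_{i-1}]+\sum_id_i^2.$$

Removing the conditional expectations on the right changes the sum by a martingale with increments $O(n^2)$, hence by $O(n^{5/2})$ in $L^2$. Therefore (24) gives, in $L^1$,

$$\frac1{n^3}\sum_i\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]\to\frac7{36}-\Bigl(3\cdot\frac7{36}-\frac14\Bigr)+\int_0^1\frac{(3\theta-1)^2}4\,d\theta=\frac19.$$

We also have $n^{-6}\sum_i\mathbb E[\xi_i^4]=O(1/n)$. The martingale central limit theorem [7] shows that $n^{-3/2}\sum_i\xi_i\xrightarrow{d}\mathcal N(0,1/9)$, and the variances converge by the preceding display. Equation (23) and Lemma 6 now prove the assertions about $\mathcal S_n$ and $\mathcal C_n$.

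*Step* 3. *The coin tosses.* Write

$$Q_n=\frac12\mathcal S_n+V_n,\qquad V_n=\frac12\sum_i\epsilon_i(L_i-R_i).$$

Given the mergers, $V_n$ is a sum of independent centered variables bounded by $n$. By Lemma 6 and (24), its conditional variance satisfies

$$\frac1{4n^3}\sum_i(L_i-R_i)^2\to\frac7{144}\quad\text{in }L^1.$$

Lindeberg's theorem, applied conditionally, shows that $V_n/n^{3/2}$ converges to $\mathcal N(0,7/144)$, asymptotically independently of the normalized $\mathcal S_n$. Moreover, $V_n$ is centered and uncorrelated with $\mathcal S_n$. Hence $(Q_n-n^2/8)/n^{3/2}$ converges, with its first two moments, to a centered Gaussian variable of variance

$$\frac1{36}+\frac7{144}=\frac{11}{144}.\qquad\square$$
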